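\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\scr}{\mathcal}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newenvironment{fthm}{\begin{mdframed}\begin{thm}}{\end{thm}\end{mdframed}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Short proofs for dg-algebras of plane graphs]{Short proofs of Sackel's theorems on dg-algebras of trivalent plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sackel attached to each trivalent plane graph a dg-algebra with non-commutative coefficients, proved that it is functorial in the choices used to define it, and identified its rank $r$ representations with colorings of the faces by $r$-planes in a $2r$-dimensional space. We give short, self-contained proofs of these results. Functoriality follows from the acyclicity of one auxiliary dg-algebra, which depends only on the number of faces. The coloring theorem follows from one $2\times 2$ matrix identity, which shows that representations and colorings are quotients of the same set.
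\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a \textbf{trivalent plane graph}: a nonempty connected graph in the oriented sphere $S^2$ whose vertices all have valence three. Loops, multiple edges and bridges are allowed. We write $V$, $E$, $F$ for the vertices, edges and faces, and set $n=|F|=g+3$. The double cover $\Lambda_G$ of $S^2$ branched over $V$ then has genus $g$.

Treumann and Zaslow \cite{TZ} realized $\Lambda_G$ as a Legendrian surface whose rank one sheaves are face colorings of $G$. Casals and Murphy \cite{CM} defined a combinatorial differential graded algebra (dg-algebra) modeling its contact homology. Sackel \cite{S} lifted their construction to coefficients in $\Z[\pi_1(\Lambda_G)]$ and proved three theorems about it, culminating in the statement that `representations are sheaves' in every rank. That statement refers to the isomorphisms of the other two theorems, so we prove all three. No result of \cite{CM} or \cite{S} is assumed.

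\subsection{The non-commutative Casals--Murphy dg-algebra}

A \textbf{tree} will mean a subtree $T\subset G$ containing every vertex except one, $v_T$. Let $*_T\in\Lambda_G$ be the point over $v_T$. The tree gives a presentation $\Pi_T$ of $\pi_1(\Lambda_G,*_T)$, recalled in Section \ref{sec:coef}. Put
$$\scr B^+_T=\Z[\Pi_T]*\Z\langle F,x,y,z,w\rangle,$$
with $\Pi_T$ in degree $0$, the faces in degree $1$, and $x,y,z,w$ in degree $2$. The differential, of degree $-1$, depends on a decoration $\Gamma$ of $G$ called a garden (Definition \ref{def:garden}). A garden singles out a face $f_\Gamma$. For gardens of finite type (Definition \ref{def:finite}) one also considers the subalgebra $\scr B_{f_\Gamma,T}$ obtained by omitting the generators $f_\Gamma$ and $w$.

\begin{fthm}[{\cite[Theorem 1.4]{S}}]\label{thm:A}
Each finite-type garden $\Gamma$ and tree $T$ determine a differential on $\scr B_{f_\Gamma,T}$. Making the coefficients central gives a dg-homomorphism to the Casals--Murphy dg-algebra. The dg-algebras of any two such pairs $(\Gamma,T)$ and $(\Gamma',T')$ are dg-isomorphic.
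\end{fthm}

\subsection{Functoriality}

Consider a graded algebra freely generated over a ring $R$. An \textbf{elementary automorphism} adds to one generator an expression in the others. A \textbf{regeneration} permutes the generators and multiplies each on the left and right by units of $R$. A composition of such maps is \textbf{regenerative tame}. A \textbf{stabilization} of a dg-algebra adjoins two free generators, one of which is the differential of the other, and a \textbf{destabilization} removes them. Two dg-homomorphisms are \textbf{homotopic} if they are chain homotopic. We write $F_{g+2}$ for the free group of rank $g+2$, and compose paths from left to right.

\begin{fthm}[{\cite[Theorem 1.6]{S}}]\label{thm:B}
Each garden $\Gamma$ and tree $T$ determine a differential $\partial_{\Gamma,T}$ on $\scr B^+_T$, unchanged by homotopies of $\Gamma$. The group
$$\scr H(G)=(\Z_2)^E\times F_{g+2}\times(\Z_2*\Z_3)$$
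acts transitively on homotopy classes of gardens. For $\zeta\in\scr H(G)$ and a homotopy class $\gamma$ of paths in $\Lambda_G$ from $*_T$ to $*_{T'}$, there is a canonical dg-isomorphism
$$\Phi(\zeta,\gamma)\colon(\scr B^+_T,\partial_{\Gamma,T})\to(\scr B^+_{T'},\partial_{\zeta\Gamma,T'}),$$
and the following hold.
\begin{enumerate}
\item \textbf{Composition:} $\Phi(\zeta_2,\gamma_2)\circ\Phi(\zeta_1,\gamma_1)=\Phi(\zeta_2\zeta_1,\gamma_1\gamma_2)$.
\item \textbf{Orientations:} For $\iota\in(\Z_2)^E$, the map $\Phi(\iota,1)$ is induced by a ring automorphism of $\Z[\Pi_T]$, followed by negating $F\cup\{y,w\}$ if $\iota$ reverses an odd number of half-edges at $v_T$.
\item \textbf{Gardens:} For $\zeta\in F_{g+2}\times(\Z_2*\Z_3)$, the map $\Phi(\zeta,1)$ is regenerative tame. If $\zeta\Gamma=\Gamma$, it is homotopic to the identity.
\item \textbf{Trees:} $\Phi(1,\gamma)=\scr R\circ\scr C$. Here $\scr C$ acts on coefficients by $\eta\mapsto\gamma^{-1}\eta\gamma$, and $\scr R$ multiplies each generator on the left and right by elements of $\Pi_{T'}$. The regeneration $\scr R$ depends on the garden only through $f_\Gamma$, and is the identity if $T=T'$ and $\gamma=1$.
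\item \textbf{Finite type:} If $\Gamma$ is of finite type, a canonical elementary automorphism and a destabilization turn $\scr B^+_T$ into the dg-algebra of Theorem \ref{thm:A}.
\end{enumerate}
\end{fthm}

\begin{rmk}\label{rmk:wording}
We have corrected the wording of \cite{S} in three places; Appendix \ref{app} shows why each correction is needed. The sign in (2) is absent there. The map $\scr R$ in (4) is described there as a conjugation independent of the garden, although the formulas defining it in \cite[Section 6.1]{S} agree with ours. Finally, our definition of finite type includes a condition which \cite[Section 6.2]{S} uses but treats as automatic. The next theorem needs no correction.
\end{rmk}

\subsection{Representations and colorings}

Fix a field $\F$ and $r\geq1$. A \textbf{rank $r$ representation} of a dg-algebra is a unital dg-homomorphism to $\Mat_r(\F)$, placed in degree $0$. Let $\scr M_r^{\mathrm{Rep}}$ be the set of these up to conjugation. A \textbf{rank $r$ face coloring} assigns to each face an $r$-plane in $\F^{2r}$, so that the planes on the two sides of every edge are transverse. Let $\scr M^{\mathrm{Col}}_r(G;\F)$ be the set of these modulo $\mathrm{PGL}_{2r}(\F)$.

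\begin{fthm}[{\cite[Theorem 1.12]{S}}]\label{thm:C}
For each garden $\Gamma$ and tree $T$ there is a canonical map $\Psi_{\Gamma,T}$ from the rank $r$ representations of $(\scr B^+_T,\partial_{\Gamma,T})$ to $\scr M_r^{\mathrm{Col}}(G;\F)$. It satisfies
$$\Psi_{\Gamma,T}\circ\Phi(\zeta,\gamma)^*=\Psi_{\zeta\Gamma,T'},$$
is invariant under conjugation, and induces a bijection
$$\scr M_r^{\mathrm{Rep}}(\scr B^+_T,\partial_{\Gamma,T};\F)\cong\scr M_r^{\mathrm{Col}}(G;\F).$$
\end{fthm}

\subsection{The method and earlier work}

The argument is shorter than that of \cite{S} for three reasons.

First, to prove (3), Sackel finds generators of the stabilizer of a garden and builds a homotopy for each kind: braid relations, the full twist, and rotations about a face. We show that for any element of the stabilizer, the obstruction is the image of a cycle in an acyclic dg-algebra. The stabilizer is never computed.

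Second, changes of tree and of orientation are both gauge transformations, and one lemma handles them together. The functoriality in Theorem \ref{thm:C} is then immediate.

Third, in \cite{S} the representation attached to a coloring is built step by step along paths, and shown to be independent of them. We choose bases and write it in closed form, in equation \eqref{eq:QP}.

Much is borrowed. The matrices $W$, the telescoping proof that $\partial^2=0$, the formulas for the isomorphisms, and the map $\Psi$ come from \cite{S}, which builds on \cite{CM}. Lemma \ref{lem:vertex} merges two computations made there. Passing between local systems on $\Lambda_G$ and on the punctured sphere is the non-abelianization of Gaiotto, Moore and Neitzke \cite{GMN}. Its non-commutative versions, due to Goncharov and Kontsevich \cite{GK} and to Kineider and Rogozinnikov \cite{KR}, are the closest relatives of Section \ref{sec:reps}. In rank one, the maps \eqref{eq:QP} underlie the microlocal monodromy of \cite{TZ}. Up to sign, our vertex relations and thread monomials are the triangle relations and angles of Berenstein and Retakh \cite{BR}. The acyclic algebra is a model of the $3$-ball in the style of Adams and Hilton \cite{AH}, used as in the method of acyclic models. Matrix-valued differentials of cobar type for Legendrian surfaces appear in work of Rutherford and Sullivan \cite{RS}.

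Two other approaches concern the dg-algebra defined by holomorphic curves. General results \cite{AE,GPS} relate its modules to sheaves, and skein relations \cite{RS2} recover the rank one point count over finite fields. We use neither.

\section{Preliminaries on homotopies}

We need one standard device; compare K\'alm\'an \cite[Lemma 2.18]{K}.

\begin{lem}\label{lem:htpy}
Let $A=R*\Z\langle Y^{\pm1},Z\rangle$ be a dg-algebra, with the ring $R$ and the invertible generators $Y$ in degree $0$, and the generators $Z$ in positive degree. Let $\phi,\psi$ be dg-endomorphisms which agree on $R$. Any map $K\colon Y\cup Z\to A$ of degree $1$ extends to an additive map on $A$ which vanishes on $R$ and satisfies
$$K(ab)=K(a)\psi(b)+(-1)^{|a|}\phi(a)K(b).$$
If $\phi-\psi=\partial K+K\partial$ on $Y\cup Z$, then this holds on all of $A$.
\end{lem}

\begin{proof}
The product rule says that
$$a\mapsto\mat{(-1)^{|a|}\phi(a)}{K(a)}{0}{\psi(a)}$$
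is a ring homomorphism, so $K$ may be prescribed freely on generators. Both $D=\phi-\psi$ and $D=\partial K+K\partial$ vanish on $R$ and satisfy $D(ab)=D(a)\psi(b)+\phi(a)D(b)$. Hence the set on which they agree is a subring containing $R$ and closed under inverses.
\end{proof}

\section{Coefficients and weights}\label{sec:coef}

\subsection{The fundamental groupoid}

A \textbf{web} consists of a \textbf{center} $c_f$ in each face $f$, and of arcs in $f$ with disjoint interiors, called \textbf{threads}, from $c_f$ to the corners of $f$. It is unique up to isotopy, and we fix one. Let $C$ be the set of centers. The graph and the web cut $S^2$ into \textbf{triangles}, each having one side on $G$. For a triangle $\nu$, let $f(\nu)$ be the face containing it, and $\bar\nu$ the triangle across that side.

Each face $f$ has two lifts $f^\pm$ to $\Lambda_G$, labeled so that the sign changes whenever an edge is crossed. The cell structure on $\Lambda_G$ dual to the lifted graph has $0$-cells $f^\pm$. For each triangle $\nu$ it has a $1$-cell $\lambda_\nu$ from $f(\nu)^+$ to $f(\bar\nu)^-$, which lifts the crossing from $\nu$ to $\bar\nu$. For each vertex $v$ it has a hexagon. Suppose a small counterclockwise circle about $v$ crosses, for $i=1,2,3$ in turn, a thread $\tau_i$ and then an edge from $\nu_i$ to $\bar\nu_i$. Then the hexagon has boundary
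$$w_v=\lambda_{\bar\nu_1}^{-1}\lambda_{\nu_2}\lambda_{\bar\nu_3}^{-1}\lambda_{\nu_1}\lambda_{\bar\nu_2}^{-1}\lambda_{\nu_3}.$$
So the fundamental groupoid $\scr G$ of $\Lambda_G$ on the $0$-cells is generated by the $\lambda_\nu$, with relations $w_v=1$. The group $\Pi_T$ has the same generators and relations, together with $\lambda_\nu=1$ whenever the edge of $\nu$ is not in $T$.

The preimage of $S^2\setminus T$ is a double cover of a disk with one branch point, hence a disk. Let $\kappa_p$ be a path in it from $*_T$ to the $0$-cell $p$.

\begin{lem}\label{lem:groupoid}
Sending a path $\alpha$ from $p$ to $p'$ to $\kappa_p\alpha\kappa_{p'}^{-1}$ is an equivalence of groupoids $\scr G\to\pi_1(\Lambda_G,*_T)$. It induces an isomorphism $\Pi_T\cong\pi_1(\Lambda_G,*_T)$.
\end{lem}

\begin{proof}
The functor is bijective on each set of morphisms. It kills the $1$-cells crossing edges outside $T$, since these lie in the disk, so it induces a homomorphism on $\Pi_T$. The obvious functor $\scr G\to\Pi_T$ kills each $\kappa_p^{-1}\kappa_{p'}$, since this path crosses no edge of $T$. Therefore sending a loop $\eta$ to the image of $\kappa_p^{-1}\eta\kappa_p$ gives the inverse.
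\end{proof}

\subsection{Weight systems}

\begin{defn}
A \textbf{weight system} over a ring $R$ is a family of units $\mu_\nu\in R^\times$ such that substituting $\mu$ for $\lambda$ gives $w_v(\mu)=-1$ at every vertex. A \textbf{gauge transformation} is a function $\beta$ from the $0$-cells to $R^\times$. It acts on weight systems by
$$(\beta\cdot\mu)_\nu=\beta(f(\nu)^+)\,\mu_\nu\,\beta(f(\bar\nu)^-)^{-1}.$$
\end{defn}

Given an orientation of the edges, let $\sgn(\nu)$ be $1$ if $\nu$ lies to the left of its edge, and $-1$ otherwise. Since $\sgn(\bar\nu)=-\sgn(\nu)$, the formula
\begin{equation}\label{eq:standard}
\mu_\nu=\sgn(\nu)\lambda_\nu
\end{equation}
defines a weight system over $\Z[\Pi_T]$. In the notation of \cite{S}, the two weights of an edge $e$ are $A_e$ and $-B_e$.

For any family of units $\mu_\nu$, define
$$J_\nu=\mat{0}{\mu_{\bar\nu}^{-1}}{\mu_\nu}{0},\qquad U(h)=\mat1h01,\qquad H(\tau_i)=\mu_{\bar\nu_i}^{-1}\mu_{\nu_{i+1}}\mu_{\bar\nu_{i+2}}^{-1},$$
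with indices at a vertex read modulo $3$. Note that $J_{\bar\nu}=J_\nu^{-1}$.

\begin{lem}\label{lem:vertex}
For any units $\mu_\nu$ and any $h_1,h_2,h_3\in R$, the equation
$$U(h_1)J_{\nu_1}U(h_2)J_{\nu_2}U(h_3)J_{\nu_3}=I$$
holds if and only if $w_v(\mu)=-1$ and $h_i=-H(\tau_i)$ for $i=1,2,3$.
\end{lem}

\begin{proof}
Put $b_i=\mu_{\bar\nu_i}^{-1}$ and $d_i=\mu_{\nu_i}$. The equation is equivalent to $J_{\nu_1}U(h_2)J_{\nu_2}=U(-h_1)J_{\nu_3}^{-1}U(-h_3)$, that is, to
$$\mat{b_1d_2}{0}{d_1h_2d_2}{d_1b_2}=\mat{-h_1b_3^{-1}}{d_3^{-1}+h_1b_3^{-1}h_3}{b_3^{-1}}{-b_3^{-1}h_3}.$$
The diagonal entries say that $h_1=-H(\tau_1)$ and $h_3=-H(\tau_3)$. The upper right entry then says that $b_1d_2b_3d_1b_2d_3=-1$, which is $w_v(\mu)=-1$. Given this, the last entry says that $h_2=(d_2b_3d_1)^{-1}=-b_2d_3b_1=-H(\tau_2)$.
\end{proof}

\section{The enlarged dg-algebra}

\subsection{Gardens and the differential}

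\begin{defn}\label{def:garden}
A \textbf{garden} $\Gamma$ consists of an orientation of the edges, a web, a nonzero covector up to positive scale (the \textbf{seed}) at a point $s$ inside a triangle, and a \textbf{tine} for each face $f$. The tine is an embedded loop based at $s$, passing through $c_f$ and no other center, whose tangent vectors at $s$ are positive on the seed. Distinct tines meet only at $s$. The face containing $s$ is $f_\Gamma$. A \textbf{homotopy} is a path of gardens.
\end{defn}

Fix a weight system $\mu$ over $R$, and set $\scr B^+=R*\Z\langle F,x,y,z,w\rangle$. Write
$$N_f=\mat0f00,\qquad X=\mat zwyx.$$
For a generic path $\alpha$ in $S^2$, possibly through some centers, let $W(\alpha)$ be the ordered product of the following factors:
\begin{itemize}
\item $J_\nu$ when $\alpha$ crosses an edge from $\nu$ to $\bar\nu$;
\item $U(H(\tau))$ when it crosses a thread $\tau$ counterclockwise about the center, hence clockwise about the vertex, and $U(-H(\tau))$ when it crosses the other way;
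\item $N_f$ when it passes through $c_f$.
\end{itemize}
Crossing a thread or edge and returning contributes $I$. By Lemma \ref{lem:vertex}, so does a circle about a vertex. Hence on paths in $S^2\setminus C$, the matrix $W$ depends only on the homotopy class.

Define $\partial$ by the graded Leibniz rule and
\begin{equation}\label{eq:d}
\partial|_R=0,\qquad\partial f=\sum_{\text{threads }\tau\text{ in }f}H(\tau),\qquad\partial X=\sum_{\text{tines }\alpha}W(\alpha),
\end{equation}
after perturbing the tines to be generic. The weights \eqref{eq:standard} give $\partial_{\Gamma,T}$. Multiplying out the matrices gives the sum over binary sequences by which it is defined in \cite{S}. We will often use that
\begin{equation}\label{eq:absorb}
U(h)N_f=N_f=N_fU(h),\qquad N_f^2=0,
\end{equation}
and that a small counterclockwise circle about $c_f$ has $W=U(\partial f)$.

\subsection{An acyclic model}

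Number the tines $1,\dots,n$ from left to right as they leave $s$. Let $f_k$ be the face of the $k$th tine, and let the \textbf{arc} $\alpha_k$ be the part of this tine from $s$ to $c_{f_k}$. Let $a_k\in\pi=\pi_1(S^2\setminus C,s)$ be the loop which follows $\alpha_k$, circles the center counterclockwise, and returns. Put $\eta_k=a_k\cdots a_1$ and $\eta_0=1$. Then $\eta_n=1$, and $\pi$ is free on $a_1,\dots,a_{n-1}$.

Pushing the $k$th tine off its center to the left gives $\eta_{k-1}$. Indeed, the first left push-off is contractible, the $k$th right push-off is $a_k$ times the left one, and no center lies between consecutive tines.

\begin{defn}
Let $\scr U=\Z[\pi]*\Z\langle t_1,\dots,t_n,\xi\rangle$, where $|t_k|=1$, $|\xi|=2$, and
$$\partial t_k=a_k-1,\qquad\partial\xi=u:=\sum_{k=1}^nt_k\eta_{k-1}.$$
This is a dg-algebra, because $\partial u=\sum_k(\eta_k-\eta_{k-1})=0$.
\end{defn}

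\begin{lem}\label{lem:acyclic}
Every cycle of positive degree in $\scr U$ is a boundary.
\end{lem}

\begin{proof}
As $\eta_{n-1}$ is a unit, we may replace the generator $t_n$ by $u$. So $\scr U$ is freely generated by $u$, $\xi$, and the $a_k^{\pm1},t_k$ with $k<n$. Let $\psi$ be the dg-endomorphism which sends $\pi$ to $1$ and kills positive degrees. For $k<n$, set
$$K(a_k)=t_k,\qquad K(u)=\xi,\qquad K(t_k)=K(\xi)=0.$$
Then $\mathrm{id}-\psi=\partial K+K\partial$ on these generators, and so everywhere by Lemma \ref{lem:htpy}.
\end{proof}

Define a graded ring homomorphism $\rho=\rho_\Gamma\colon\scr U\to\Mat_2(\scr B^+)$ by
$$\rho|_\pi=W,\qquad\rho(t_k)=W(\alpha_k)N_{f_k}W(\alpha_k)^{-1},\qquad\rho(\xi)=X.$$
Here $\alpha_k$ is stopped just short of the center. By \eqref{eq:absorb}, it does not matter where it stops or how often it winds about the center.

\begin{prop}\label{prop:rho}
The map $\rho$ commutes with $\partial$. On $\scr B^+$, the map $\partial$ squares to zero and depends only on the homotopy class of $\Gamma$.
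\end{prop}

\begin{proof}
We have $\partial\rho(t_k)=W(\alpha_k)(U(\partial f_k)-I)W(\alpha_k)^{-1}=\rho(a_k-1)$. Let $\alpha_k^\dagger$ be the rest of the $k$th tine. Then $W(\eta_{k-1})=W(\alpha_k)U(h)W(\alpha_k^\dagger)$ for some $h$. So by \eqref{eq:absorb}, this tine contributes
$$W(\alpha_k)N_{f_k}W(\alpha_k^\dagger)=\rho(t_k\eta_{k-1})$$
to \eqref{eq:d}, and $\partial X=\rho(u)$. This matrix depends only on the homotopy classes of the arcs, and $\partial^2X=\rho(\partial u)=0$. On the other generators, $\partial^2$ vanishes for degree reasons.
\end{proof}

\section{Functoriality of the enlarged dg-algebra}

\subsection{The action on gardens}\label{ssec:action}

Cutting $S^2$ along the arcs leaves a polygon, in which the second halves of the tines are diagonals with prescribed ends. So a garden is determined up to homotopy by its orientation and its ordered arcs. Every system of arcs from $s$ to the centers, disjoint away from $s$ and numbered clockwise, occurs up to isotopy. We use two standard facts about such systems.

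\emph{Hurwitz moves.} The move $\sigma_k$ slides $\alpha_{k+1}$ over $\alpha_k$, replacing the pair $(\alpha_k,\alpha_{k+1})$ by arcs homotopic to $(a_k^{-1}\alpha_{k+1},\alpha_k)$. In a disk, any two systems of arcs from a boundary point to the interior marked points are related by isotopy and the moves $\sigma_k^{\pm1}$. This holds because half twists generate the mapping class group of the marked disk \cite[Chapter 9]{FM}. It applies on $S^2$ after removing a small disk touching $s$ between $\alpha_n$ and $\alpha_1$.

\emph{Point pushing.} One can drag $s$ along a path $\ell$ in $S^2\setminus C$ by an isotopy fixing $C$. The new arcs are homotopic to $\ell^{-1}\alpha_k$, and up to isotopy they depend only on the homotopy class of $\ell$ \cite[Section 4.2]{FM}.

Let $(\Z_2)^E$ reverse edges, and let $F_{g+2}$ act through $\sigma_1,\dots,\sigma_{n-1}$. Write $\Z_2*\Z_3=\langle S,L\mid S^2,(SL)^3\rangle$. Let $S$ drag $s$ across the edge of its triangle, and let $L$ drag it across a thread, counterclockwise about the center. The path of $S^2$ backtracks and that of $(SL)^3$ circles a vertex, so this defines an action. The three actions commute, since Hurwitz moves are natural under isotopies. The resulting action of $\scr H(G)$ is transitive: match the orientations, then the base triangles, then the arcs.

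\subsection{Moving the tines and the seed}

All maps in this subsection fix $R$ and the faces. If $\omega\in\Z_2*\Z_3$ drags $s$ along $\ell$, set
$$\Phi_\omega(X)=W(\ell)XW(\ell)^{-1}.$$
For any expression $e$ in the $a_k^{\pm1}$ and $t_k$, the description of the new arcs gives
\begin{equation}\label{eq:conj}
\rho_\Gamma(e)=W(\ell)\,\rho_{\omega\Gamma}(e)\,W(\ell)^{-1}.
\end{equation}
Taking $e=u$ shows that $\Phi_\omega$ intertwines the differentials of $\Gamma$ and $\omega\Gamma$. These maps compose as the paths do. They are regenerative tame, since conjugation by $U(h)$ consists of row and column operations, and conjugation by $J_\nu$ is a regeneration.

Next let $\sigma_k$ act on the list of pairs $(a_j,t_j)$ in $\scr U$, by replacing the pairs in positions $k$ and $k+1$ with
$$(a_k^{-1}a_{k+1}a_k,\ a_k^{-1}t_{k+1}a_k),\qquad(a_k,\ t_k).$$
Under $\rho_\Gamma$, the new list gives the matrices $\rho_{\sigma_k\Gamma}(a_j)$ and $\rho_{\sigma_k\Gamma}(t_j)$. Let $u'$ be the sum $u$ formed from the new list, and let $q_k=t_ka_k^{-1}t_{k+1}\eta_k$. Only two terms of the sum change, and
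\begin{equation}\label{eq:hurwitz}
u-u'=\big((1-a_k^{-1})t_{k+1}-t_ka_k^{-1}(a_{k+1}-1)\big)\eta_k=\partial q_k.
\end{equation}
Hence
$$\Phi_{\sigma_k}(X)=X+\rho_\Gamma(q_k)$$
intertwines the differentials of $\Gamma$ and $\sigma_k\Gamma$. It is a product of four elementary automorphisms. As $F_{g+2}$ is free, composing these maps and their inverses defines $\Phi_\theta$ for every $\theta\in F_{g+2}$. By \eqref{eq:conj} with $e=q_k$, we have $\Phi_\omega\Phi_\theta=\Phi_\theta\Phi_\omega$, each map being taken at the appropriate garden.

\begin{prop}\label{prop:stab}
If $\omega\theta\Gamma=\Gamma$, then $\Phi=\Phi_\omega\Phi_\theta$ is homotopic to the identity.
\end{prop}

\begin{proof}
The path $\ell$ of $\omega$ returns to its starting triangle, so we may take $\ell\in\pi$. Apply the moves of $\theta$ to the list $(a_k,t_k)$ inside $\scr U$, obtaining a list $(a'_k,t'_k)$ with sum $u'$. Adding up \eqref{eq:hurwitz} over these moves gives $q\in\scr U$ with
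$$\partial q=u-u',\qquad\Phi(X)=\rho(\ell\xi\ell^{-1}+q).$$
By induction on the moves, each pair in the list has the form $(\delta a_j\delta^{-1},\delta t_j\delta^{-1})$, where $\delta\in\pi$ and the corresponding arc is homotopic to $\delta\alpha_j$. The arc determines $j$. It determines $\delta$ up to winding about the center, that is, up to a power of $a_j$ on the right. By hypothesis, the $k$th arc of $\theta\Gamma$ is homotopic to $\ell\alpha_k$. So there are integers $m_k$ with
$$a'_k=\ell a_k\ell^{-1},\qquad t'_k=\ell a_k^{m_k}t_ka_k^{-m_k}\ell^{-1}.$$

Since $\partial(t_k^2)=a_kt_k-t_ka_k$, for every $m\in\Z$ we have
$$a_k^{m+1}t_ka_k^{-m-1}-a_k^mt_ka_k^{-m}=\partial(a_k^mt_k^2a_k^{-m-1}).$$
Therefore $u'-\ell u\ell^{-1}=\partial q'$ for some $q'$ in the ideal generated by the $t_k^2$. By \eqref{eq:absorb}, $\rho(q')=0$. Thus
$$\ell\xi\ell^{-1}+q+q'-\xi$$
is a cycle of degree $2$ in $\scr U$ whose image under $\rho$ is $\Phi(X)-X$. By Lemma \ref{lem:acyclic}, $\Phi(X)-X=\partial Y$ for some matrix $Y$ of degree $3$.

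Now apply Lemma \ref{lem:htpy} to $\Phi$ and $\mathrm{id}$, with $K(f)=0$ and $K(X)=Y$. Its hypothesis holds because $\partial X$ involves only $R$ and the faces, so that $K\partial X=0$.
\end{proof}

\subsection{Changing the orientation and the tree}

Let $\mu,\mu'$ be weight systems over $R,R'$. Suppose a ring homomorphism $\varphi\colon R\to R'$ and a gauge transformation $\beta$ satisfy
\begin{equation}\label{eq:gauge}
\varphi(\mu)=\beta\cdot\mu'.
\end{equation}
Put $D_f=\mathrm{diag}(\beta(f^-),\beta(f^+))$ and $D=D_{f_\Gamma}$. Extend $\varphi$ to a homomorphism $[\varphi,\beta]$ by
$$f\mapsto\beta(f^-)\,f\,\beta(f^+)^{-1},\qquad X\mapsto DXD^{-1}.$$
This map is unchanged if $\beta$ is replaced by $-\beta$, and
\begin{equation}\label{eq:compose}
[\varphi_2,\beta_2]\circ[\varphi_1,\beta_1]=[\varphi_2\varphi_1,\ \varphi_2(\beta_1)\beta_2].
\end{equation}

\begin{lem}\label{lem:gauge}
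The map $[\varphi,\beta]$ is a dg-homomorphism, and it commutes with the maps $\Phi_\theta$ and $\Phi_\omega$.
\end{lem}

\begin{proof}
Primes refer to $\mu'$. For a thread $\tau$ in $f$, the word $H(\tau)$ traces a path from $f^-$ to $f^+$, so
\begin{equation}\label{eq:H}
\varphi(H(\tau))=\beta(f^-)H'(\tau)\beta(f^+)^{-1}.
\end{equation}
Hence $[\varphi,\beta]$ commutes with $\partial$ on faces. For a path $\alpha$ from the face $f$ to the face $f'$, it sends $W(\alpha)$ to $D_fW'(\alpha)D_{f'}^{-1}$, as one sees on each of the three kinds of factor. So it sends $\rho(e)$ to $D\rho'(e)D^{-1}$ for every $e\in\scr U$. Applying these two formulas to $u$, $q_k$ and $\ell$ gives the remaining claims.
\end{proof}

Now take $\iota\in(\Z_2)^E$ and a path $\gamma$ from $*_T$ to $*_{T'}$. Let $\mu,\mu'$ be the weights \eqref{eq:standard} of $(\Gamma,T)$ and $(\iota\Gamma,T')$, and let $\kappa'_p$ be the paths attached to $T'$. Set $\iota(\lambda_\nu)=-1$ if $\iota$ reverses the edge of $\nu$, and $\iota(\lambda_\nu)=1$ otherwise. This respects the relations $w_v$, so it is a functor $\scr G\to\{\pm1\}$. In particular it gives a character of $H_1(\Lambda_G)$. Choose a $0$-cell $o$, and define
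$$\varphi(\eta)=\iota(\eta)\,\gamma^{-1}\eta\gamma\quad(\eta\in\Pi_T),\qquad\beta(p)=\iota(\kappa_o^{-1}\kappa_p)\,\gamma^{-1}\kappa_p(\kappa'_p)^{-1}.$$
If $\lambda_\nu$ runs from $p$ to $p'$, then both sides of \eqref{eq:gauge} at $\nu$ equal
$$\sgn(\nu)\,\iota(\kappa_o^{-1}\kappa_p)\,\iota(\lambda_\nu)\,\iota(\kappa_{p'}^{-1}\kappa_o)\ \gamma^{-1}\kappa_p\lambda_\nu\kappa_{p'}^{-1}\gamma.$$
So we may set $\Phi_{\iota,\gamma}=[\varphi,\beta]$. Another choice of $o$ changes $\beta$ only by a global sign.

We claim that $\Phi_{\iota_2,\gamma_2}\Phi_{\iota_1,\gamma_1}=\Phi_{\iota_2\iota_1,\gamma_1\gamma_2}$. By \eqref{eq:compose}, the two sides have the same ring homomorphism, and their gauge transformations agree up to a sign at each $0$-cell. Both satisfy \eqref{eq:gauge}, so this sign is the same at the two ends of each $1$-cell. It is therefore constant, which proves the claim. Since $\Phi_{1,1}=\mathrm{id}$ when $T=T'$, each $\Phi_{\iota,\gamma}$ is an isomorphism.

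\section{Removing the enlargement}

\subsection{Finite-type gardens}\label{ssec:finite}

\begin{defn}\label{def:finite}
A garden is of \textbf{finite type} if, after a homotopy, its first or its last arc lies inside $f_\Gamma$.
\end{defn}

The corresponding tine contributes $\rho(t_1)$ or $\rho(t_na_n^{-1})$ to $\partial X$. By \eqref{eq:absorb}, this is $N_{f_\Gamma}$ in either case. So $f_\Gamma$ occurs in no differential except $\partial w$, and $\scr B_{f_\Gamma,T}$ is a sub-dg-algebra. This defines the differential of Theorem \ref{thm:A}. Moreover $\partial w=f_\Gamma+e$ with $e\in\scr B_{f_\Gamma,T}$. The elementary automorphism $f_\Gamma\mapsto f_\Gamma-e$ turns this into $\partial w=f_\Gamma$, and so turns $\scr B^+_T$ into a stabilization of $\scr B_{f_\Gamma,T}$.

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The differential is given by Proposition \ref{prop:rho}, and the action by Section \ref{ssec:action}. For $\zeta=(\iota,\theta,\omega)$, set
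$$\Phi(\zeta,\gamma)=\Phi_{\iota,\gamma}\Phi_\omega\Phi_\theta.$$
Each of the three families respects composition, and they commute, so (1) holds. We saw that $\Phi_\omega$ and $\Phi_\theta$ are regenerative tame, so Proposition \ref{prop:stab} gives (3). Item (4) is read off from $[\varphi,\beta]$, and (5) was proved in Section \ref{ssec:finite}.

In the situation of (2), $\beta$ takes values in $\{\pm1\}$, and $\beta(f^-)\beta(f^+)=\iota(\kappa_{f^-}^{-1}\kappa_{f^+})$. Up to homotopy, this path lifts a loop which runs from $f$ towards $v_T$, circles it once, and returns the same way. Its sign is thus $-1$ exactly when an odd number of half-edges at $v_T$ are reversed. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
After abelianizing $\Pi_T$, the relations $w_v$ say that the differences $\lambda_\nu-\lambda_{\bar\nu}$ form a divergence-free flow on the tree $T$, which must vanish. So $H_1(\Lambda_G)$ is free on one variable for each edge of $T$. Once these variables are central, \eqref{eq:d} is the Casals--Murphy count of binary sequences. (The edge variables of \cite{CM} are the inverses of ours.)

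We turn to invariance. An isomorphism of stabilizations need not descend, so we argue directly. The maps $\Phi_{\iota,\gamma}$ only rescale generators, so we may fix the orientation and the tree. Write $\scr B_\Gamma$ for the resulting dg-algebra.

\emph{Step 1: gardens with the same face $f=f_\Gamma$.} Suppose that $\alpha_1\subset f$, and let $\Gamma'$ have arcs $(\alpha_2,\dots,\alpha_n,\alpha_1)$. Its sum $u'$ satisfies $u=u'a_1$, so $X\mapsto XU(\partial f)$ is a dg-isomorphism. It fixes $y$ and $z$ and sends $x$ to $x+y\,\partial f$, so it restricts to $\scr B_\Gamma\cong\scr B_{\Gamma'}$. It therefore suffices to compare two gardens whose first arcs lie in $f$.

A power of $L$ brings their base points into the same triangle and keeps the first arcs in $f$. It acts by $(x,y,z)\mapsto(x-yh,y,z+hy)$ with $h$ of degree $0$, so it also restricts. After an isotopy in the disk $f$, the first arcs coincide. Cutting along this arc, we see that the other arcs are related by $\sigma_2^{\pm1},\dots,\sigma_{n-1}^{\pm1}$. For $k\geq2$ the matrix $\rho(q_k)$ does not involve $f$, so these moves restrict as well.

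\emph{Step 2: adjacent faces $f\neq f'$.} Choose a triangle $\nu$ with $f(\nu)=f$ and $f(\bar\nu)=f'$. Choose $\Gamma$ with $s\in\nu$ and $\alpha_1\subset f$, and with $\alpha_n$ crossing from $\nu$ to $\bar\nu$ and then staying in $f'$. Then $\Gamma$ and $S\Gamma$ are of finite type, with faces $f$ and $f'$. The first and last tines of $\Gamma$ contribute
$$N_f+J_\nu N_{f'}J_\nu^{-1}=\mat{0}{f}{\mu_\nu f'\mu_{\bar\nu}}{0}$$
to $\partial X$, and the other tines involve neither $f$ nor $f'$.

Let $\scr D$ be the sub-dg-algebra generated by the coefficients, the other faces, $x$ and $z$. Using $\partial y$ as a generator in place of $f'$ shows that $\scr B_\Gamma=\scr D*\Z\langle f',y\rangle$ is the stabilization of $\scr D$ in degrees $1$ and $2$. Likewise, so is $\scr D*\Z\langle f,w\rangle$. Finally $\Phi_S$ exchanges $x$ with $z$ and $y$ with $w$, up to units, so it carries the latter algebra onto $\scr B_{S\Gamma}$. Thus $\scr B_\Gamma\cong\scr B_{S\Gamma}$.

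The dual graph of $G$ is connected, so the two steps finish the proof.
\end{proof}

\section{Representations and face colorings}\label{sec:reps}

Call a weight system over $\Mat_r(\F)$ \textbf{flat} if $\sum_{\tau\subset f}H(\tau)=0$ for every face $f$. By \eqref{eq:H}, flatness is gauge invariant. We identify both sides of Theorem \ref{thm:C} with the set of flat weight systems modulo gauge.

\subsection{Representations as flat weight systems}

\begin{lem}\label{lem:reps}
Let $\mu$ be the weight system \eqref{eq:standard}. Then $\epsilon\mapsto\epsilon(\mu)$ induces a bijection from $\scr M_r^{\mathrm{Rep}}(\scr B^+_T,\partial_{\Gamma,T};\F)$ to the flat weight systems modulo gauge.
\end{lem}

\begin{proof}
Multiplying by $\sgn(\nu)$ turns weight systems into functors $\scr G\to\GL_r(\F)$, and gauge transformations into natural isomorphisms. By Lemma \ref{lem:groupoid}, isomorphism classes of such functors are conjugacy classes of homomorphisms $\epsilon\colon\Pi_T\to\GL_r(\F)$. For degree reasons, a representation of $\scr B^+_T$ is such a homomorphism with $\epsilon(\partial f)=0$ for all $f$. This condition is flatness.
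\end{proof}

\subsection{Colorings as flat weight systems}

A \textbf{framed coloring} consists of an exact sequence
$$0\to\F^r\xrightarrow{P_f}\F^{2r}\xrightarrow{Q_f}\F^r\to0$$
for each face $f$, such that all the matrices
\begin{equation}\label{eq:QP}
\mu_\nu=Q_{f(\nu)}P_{f(\bar\nu)}
\end{equation}
are invertible. Invertibility says exactly that $f\mapsto\operatorname{im}P_f$ is a coloring. An element $A\in\GL_{2r}(\F)$ sends $(P_f,Q_f)$ to $(AP_f,Q_fA^{-1})$, and a gauge transformation sends it to $(P_f\beta(f^-)^{-1},\beta(f^+)Q_f)$. These actions commute, and the gauge orbits are the colorings.

\begin{prop}\label{prop:framed}
Formula \eqref{eq:QP} gives a gauge-equivariant bijection from framed colorings modulo $\GL_{2r}(\F)$ to flat weight systems.
\end{prop}

\begin{proof}
The formula is visibly $\GL_{2r}(\F)$-invariant and gauge-equivariant. Given a framed coloring, set
$$M_\nu=\begin{pmatrix}P_{f(\nu)}&P_{f(\bar\nu)}\mu_\nu^{-1}\end{pmatrix},$$
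which lies in $\GL_{2r}(\F)$ by transversality. Then $M_\nu J_\nu=M_{\bar\nu}$, and for each triangle $\nu$ in $f$,
\begin{equation}\label{eq:PQ}
P_f=M_\nu\begin{pmatrix}I\\0\end{pmatrix},\qquad Q_f=\begin{pmatrix}0&I\end{pmatrix}M_\nu^{-1}.
\end{equation}
It follows that $M_\nu^{-1}M_{\nu'}$ has the form $U(h)$ whenever $\nu$ and $\nu'$ lie in the same face. The transition matrices $M_\nu^{-1}M_{\nu'}$ multiply to $I$ around any closed path. Going around each vertex, Lemma \ref{lem:vertex} shows that $\mu$ is a weight system and that these transition matrices are the factors defining $W$. That is,
\begin{equation}\label{eq:M}
M_{\nu'}=M_\nu W(\alpha)
\end{equation}
for every path $\alpha$ in $S^2\setminus C$ from $\nu$ to $\nu'$. Going around each center then shows that $\mu$ is flat. By \eqref{eq:M} and \eqref{eq:PQ}, $\mu$ determines the framed coloring up to $\GL_{2r}(\F)$, so the map is injective.

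Conversely, let $\mu$ be flat. Then $W(a_k)=I$ for every $k$, so $W$ is trivial on all loops in $S^2\setminus C$. Put $M_\nu=W(\alpha)$ for any path $\alpha$ in $S^2\setminus C$ from $s$ to $\nu$, and define $P_f,Q_f$ by \eqref{eq:PQ}. Crossing a thread multiplies $M_\nu$ on the right by some $U(h)$, so they do not depend on the triangle $\nu$ in $f$. They form an exact sequence, and
$$Q_{f(\nu)}P_{f(\bar\nu)}=\begin{pmatrix}0&I\end{pmatrix}J_\nu\begin{pmatrix}I\\0\end{pmatrix}=\mu_\nu.$$
So the map is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Dividing Proposition \ref{prop:framed} by gauge transformations identifies $\scr M_r^{\mathrm{Col}}(G;\F)$ with the flat weight systems modulo gauge. This identification involves neither a garden nor a tree. Combining it with Lemma \ref{lem:reps} defines $\Psi_{\Gamma,T}$ and proves the bijection. Explicitly, $\Psi_{\Gamma,T}(\epsilon)$ colors $f$ by the span of the first $r$ columns of $\epsilon(W(\alpha))$, for any path $\alpha$ in $S^2\setminus C$ from $s$ to $f$. This is the map of \cite{S}.

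Let $\epsilon'$ be a representation of the target of $\Phi(\zeta,\gamma)$, and let $\epsilon$ be its pullback. On coefficients $\Phi(\zeta,\gamma)$ is $\varphi$, so \eqref{eq:gauge} gives $\epsilon(\mu)=\epsilon'(\beta)\cdot\epsilon'(\mu')$. The two weight systems are gauge equivalent, and hence $\Psi_{\Gamma,T}(\epsilon)=\Psi_{\zeta\Gamma,T'}(\epsilon')$.
\end{proof}

\appendix
\section{Computational examples}\label{app}

These examples justify Remark \ref{rmk:wording}. They are not used in the proofs.

\emph{The sign in (2).} Let $G$ be the theta graph, so that $\Z[\Pi_T]=\Z$. Take a garden as in Step 2 of the proof of Theorem \ref{thm:A}, with $\alpha_2$ crossing one thread $\tau$ and then one edge. Then $\partial z=\pm H(\tau)f_2$, where $H(\tau)=\pm1$. Reversing one edge negates $H(\tau)$, and hence $\partial z$. But $\Z$ has no nontrivial ring automorphism, so the generators cannot all be fixed.

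\emph{The regeneration in (4).} Let $G$ be the tetrahedron with vertices $1,2,3,4$, and let $T=\{23,34\}$ and $T'=\{13,34\}$. Make the coefficients central, and let $e\neq1$ be the variable of the edge $23\in T$. At the vertex $2$, every thread has $H'=\pm1$ for $T'$. For $T$, the threads at this vertex in the faces $123$ and $124$ have $H=e^{-1}H'$ and $H=eH'$. By \eqref{eq:H}, the differentials of these faces for the two trees differ by the factors $e^{-1}$ and $e$. These differentials are nonzero, so $\scr R$ must rescale the two faces by these factors, and cannot act by conjugation. For a finite-type garden, $\partial w=f_\Gamma+\cdots$ forces $w$ to be rescaled like $f_\Gamma$. So $\scr R$ must depend on $f_\Gamma$.

\emph{Finite type.} In \cite{S} it is required only that the tine of $f_\Gamma$ come first or last. Apply $\sigma_1^2$ to a garden with $\alpha_1\subset f_\Gamma$. The first arc still ends at the center of $f_\Gamma$, but it is now homotopic to $a_1^{-1}a_2^{-1}\alpha_1$. As $a_1^{-1}a_2^{-1}$ is not a power of $a_1$, this arc cannot be homotoped into $f_\Gamma$.

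\end{document}
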